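\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\def\E{{\sf E}}
\def\Pr{{\sf P}}
\def\T{^{\sf T}}
\def\eps{\varepsilon}
\def\dist{{\rm dist}}

\begin{document}

\title{Timing the bat (with a Poisson clock)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benjamini, Kozma, Lov\'asz, Romik and Tardos showed that polynomially
many returns of a random walk to one node of a node-transitive graph
determine its spectral gap to within a factor $1\pm\eps$, with high
probability. We give a short, self-contained proof. The observer finds
the first time at which a certain average drops below a threshold, and
the estimate is inversely proportional to that time. The number of
nodes need not be known.
\end{abstract}
\maketitle

\section{Introduction}

Someone sits in a dark cave with a stopwatch and notes each time a bat
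goes past. Just after a pass the bat is still nearby, while much later
it could be anywhere. How fast this effect wears off should tell her
how well connected the cave is.

To make this precise, take a connected, simple, node-transitive graph
$G=(V,E)$ with $n\ge2$ nodes, and a simple random walk
$w_0,w_1,\dots$ started at a root $r$. The observer sees only the
times $T_1<T_2<\cdots$ of the returns to $r$. Equivalently, she sees
the indicators $a_k$ of the events $w_k=r$. She wants the
\emph{spectral gap} $\tau=1-\lambda_2$, where $\lambda_2$ is the
second largest eigenvalue of the transition matrix $M$.

We reprove the main result of Benjamini, Kozma, Lov\'asz, Romik and
Tardos \cite{BKLRT}, in the following form.
\begin{quote}
\emph{Given only $\eps,\delta\in(0,1)$ and the return times, a
randomized procedure finds a number $\hat\tau$ such that
$|\hat\tau-\tau|\le\eps\tau$ with probability at least $1-\delta$. For
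each fixed $\eps$, the expected number of returns that it uses, and
the expected number of steps that it waits, are polynomial in $n$ and
$1/\delta$.}
\end{quote}

The proof in \cite{BKLRT} passes to the lazy walk and subtracts $1/n$
from the probability of being at $r$ at time $k$. A binary search
finds a $k$ for which the difference is polynomially small, and the
$k$-th root of the measured difference serves as an estimate of
$\lambda_2$. The measurement must have a small \emph{relative} error.
This calls for an inequality that limits how far the difference can
fall in one step, and for further inequalities that carry the errors
through the root.

We discard the measured value and keep only the time at which it
crosses a threshold. Additive errors are then harmless, and none of
those inequalities is needed. What we measure is the mean of
$a_J-a_{J+1}$, where $J$ is a Poisson variable with mean $t$. The
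subtraction removes the trivial eigenvalue without knowledge of $n$,
and the Poisson time makes what remains equal to $e^{-t\tau}$, up to a
factor $n^4$. One logarithm finishes the proof. We also count
excursions instead of steps, which removes the need for a bound on
hitting times.

In \cite{BKLRT} the value of $n$ is treated as known, on the strength
of the identity $\E(T_1)=n$. In that setting our proof consists of
Lemma \ref{DECAY} and Proposition \ref{MAIN}. Section \ref{SIZE} adds
a stopping rule for an observer who does not even have a bound on $n$.

The question goes back to Benjamini and Lov\'asz \cite{BL}. From
\cite{BKLRT} we keep the trace formula, the restarting of the walk at
its returns, and the idea of looking at a time when the decay has
reached a negative power of $n$. Poisson times and the comparison of
mixing times with $1/\tau$ are standard \cite[Chapters 12 and 20]{LP}.
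The bound $\tau\ge n^{-3}$ is due to Landau and Odlyzko \cite{LO}, and
Lemma \ref{SPREAD} is a weak form of a known bound for regular graphs
(see \cite{LOG}). We prove both, by the usual argument along a path.
Later work estimates the gap from richer data. Hsu et al.\
\cite{HKLPS} observe the whole trajectory, and Combes and Touati
\cite{CT} use returns to uniformly random starting points, again by
taking $k$-th roots.

\section{An example}

Let $G$ be the $d$-dimensional cube, so that $n=2^d$ and $\tau=2/d$.
The graph is bipartite, and $\E(a_k)$ oscillates forever. But if $J$
is Poisson with mean $t$, then formula (\ref{TRACE}) below gives
\[
\E(a_J-a_{J+1})=e^{-t\tau}\Bigl(\frac{1+e^{-t\tau}}{2}\Bigr)^{d-1}.
\]
The last factor lies between $2/n$ and $1$. So at the time $t$ when
this mean equals $1/m$, we have $\ln m-\ln n\le t\tau\le\ln m$. If $m$
is a large power of $n$, then $(\ln m)/t$ is a good estimate of
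$\tau$. We will see that every node-transitive graph behaves in this
way.

\section{Preparation: the walk at a Poisson time}

Let $d$ be the degree of $G$. The matrix $L=I-M$ is symmetric, and its
eigenvalues are $0=\tau_1<\tau=\tau_2\le\dots\le\tau_n\le2$. For
$t\ge0$, let $J$ be a Poisson variable with mean $t$, independent of
the walk, and put
\[
p(t)=\E(a_J),\qquad g(t)=\E(a_J-a_{J+1}).
\]
We have $\E(a_k)=(M^k)_{rr}$ and $\E(M^J)=e^{-tL}$. By transitivity,
all diagonal entries of a power series in $M$ are equal, so each is
$1/n$ times the trace. Hence
\begin{equation}\label{TRACE}
p(t)=(e^{-tL})_{rr}=\frac1n\sum_{i=1}^n e^{-t\tau_i},\qquad
g(t)=(Le^{-tL})_{rr}=\sum_{i=2}^n\frac{\tau_i}{n}\,e^{-t\tau_i}.
\end{equation}

\begin{lemma}\label{DECAY}
We have $\tau\ge n^{-3}$, and
$n^{-4}e^{-t\tau}\le g(t)\le e^{-t\tau}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
For any $f\in\mathbb{R}^V$ and $x,y\in V$, the Cauchy--Schwarz
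inequality along a shortest path gives
\begin{equation}\label{PATH}
(f(x)-f(y))^2\le\dist(x,y)\sum_{uv\in E}(f(u)-f(v))^2
=\dist(x,y)\cdot d\cdot f\T Lf.
\end{equation}
Let $f$ be a unit eigenvector of $L$ for $\tau$. Some $x$ has
$f(x)^2\ge1/n$, and since the entries of $f$ sum to zero, some $f(y)$
has the opposite sign. So (\ref{PATH}) gives $1/n\le n^2\tau$.

The weights $\tau_i/n$ in (\ref{TRACE}) add up to
$g(0)=\E(a_0-a_1)=1$, which gives the upper bound on $g(t)$. The term
$i=2$ alone gives the lower bound.
\end{proof}

\section{Reconstruction in polynomial time}

\subsection{Sampling}

The returns cut the walk into independent, identically distributed
excursions. In a \emph{trial with parameter $t$}, the observer draws a
Poisson variable $J$ with mean $t$ and listens to the next $J+1$
excursions. These form a new walk from $r$ of at least $J+1$ steps, so
she learns the bits $a_J$ and $a_{J+1}$ of the new walk. Different
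trials use disjoint blocks of excursions, and so are independent. A
trial uses $t+1$ returns on average.

\subsection{Reading off the gap}

Suppose for now that the observer has a number $B\ge n$, for instance
$n$ itself. Put
\[
\ell=\ln(3B^4),\qquad m=e^{(1+1/\eps)\ell},\qquad
K=\lceil B^3\ln m\rceil.
\]
For $t=1,\dots,K$, let $A_t$ be the average of $a_J-a_{J+1}$ over
$\lceil Km^2/\delta\rceil$ trials with parameter $t$. Let $s$ be the
first $t$ with $A_t\le2/m$ (or $K$ if there is none), and output
\[
\hat\tau=\frac{\ln m}{s}.
\]
The expected number of returns used is at most
\begin{equation}\label{COST}
K(K+1)\lceil Km^2/\delta\rceil=O_\eps(B^{18+8/\eps}/\delta).
\end{equation}

\begin{prop}\label{MAIN}
If $B\ge n$, then $|\hat\tau-\tau|\le\eps\tau$ with probability at
least $1-\delta$.
\end{prop}

\begin{proof}
Since $|a_J-a_{J+1}|\le1$, Chebyshev's inequality and a union bound
show that, with probability at least $1-\delta$, we have
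$|A_t-g(t)|\le1/m$ for $t=1,\dots,K$. Assume this. By Lemma
\ref{DECAY}, $g(K)\le e^{-K/n^3}\le1/m$, so the threshold $2/m$ is
reached. By the same lemma and the choice of $s$,
\[
n^{-4}e^{-s\tau}\le g(s)\le\frac3m
\qquad\text{and}\qquad
e^{-(s-1)\tau}\ge g(s-1)>\frac1m
\]
(for $s=1$, recall that $g(0)=1$). Taking logarithms, and using
$\tau\le2\le\ell$, we get $|\ln m-s\tau|\le\ell$. In particular
$s\tau\ge\ln m-\ell=\ell/\eps$, and so $|\ln m-s\tau|\le\eps s\tau$.
Now divide by $s$.
\end{proof}

\subsection{A cave of unknown size}\label{SIZE}

If no bound $B$ is given, the same kind of trial will supply one. By
(\ref{TRACE}), $p(t)$ never falls below $1/n$. The next lemma says
that it comes near this level at a polynomial rate.

\begin{lemma}\label{SPREAD}
For every integer $b$ with $1\le b\le n$ we have $p(b^4)\le2/b$.
\end{lemma}

\begin{proof}
Put $t=b^4$. A step ends at $r$ with probability at most $1/d$, so
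$p(t)\le e^{-t}+1/d$. This settles the case $d\ge b$.

Let $d<b$, and let $f$ be the distribution of $w_J$, which is column
$r$ of $e^{-tL}$. Then $f(r)=p(t)$. Moreover $f\T Lf=g(2t)\le1/t$, by
(\ref{TRACE}) and the inequality $xe^{-2tx}\le1/t$. Among the $b$
nodes nearest to $r$ there is a node $y$ with $f(y)\le1/b$, and
$\dist(r,y)<b$ because $G$ is connected. By (\ref{PATH}),
$(f(r)-f(y))^2\le b^2/t=1/b^2$.
\end{proof}

In round $b=1,2,\dots$, the observer averages $a_J$ over
$\lceil2b^4/\delta\rceil$ trials with parameter $b^4$. She stops at
the first $b$ for which the average exceeds $3/b$, and calls it $B$.

\begin{prop}\label{BOUND}
With probability at least $1-\delta$ we have $B>n$. For every $c>0$ we
have $\E(B^c)=O_c(n^c)$, and finding $B$ takes $O(n^9/\delta)$ returns
on average.
\end{prop}

\begin{proof}
Call round $b$ \emph{bad} if its average is more than $1/b$ away from
$p(b^4)$. By Chebyshev's inequality, this has probability at most
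$\delta/(2b^2)$, whatever happened in the earlier rounds. By Lemma
\ref{SPREAD}, she stops in a round $b\le n$ only if it is bad. Hence
$\Pr(B\le n)\le\sum_b\delta/(2b^2)<\delta$.

If $b>4n$, then $p(b^4)\ge1/n>4/b$, so she continues past round $b$
only if it is bad. Hence $\Pr(B>4n+j)\le2^{-j}$ for $j=0,1,\dots$,
which gives the bound on the moments. Finally, if round $b$ is
reached, it uses $O(b^8/\delta)$ returns on average, so the expected
total is $O(\E(B^9)/\delta)$.
\end{proof}

To obtain the statement in the introduction, find $B$, and then apply
Proposition \ref{MAIN} to the rest of the walk, with $\delta/2$ in
place of $\delta$ both times. We always have $B\ge4$, and (\ref{COST})
holds whether or not $B\ge n$. So the expected number of returns is
$O_\eps(n^{18+8/\eps}/\delta)$. The mean return time on a connected
regular graph is $n$ (see \cite[Chapter 1]{LP}), so by Wald's identity
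the expected number of steps is $n$ times the expected number of
returns.

\section{Concluding remarks}

1. We have not tried to make the exponent small. If $n$ is known
exactly, one may average $a_J-1/n$ instead of $a_J-a_{J+1}$. By
(\ref{TRACE}), its mean lies between $e^{-t\tau}/n$ and $e^{-t\tau}$,
and is at least $1/2$ at $t=0$. The proof of Proposition \ref{MAIN}
then works with $B=n$ and $\ell=\ln(4n)$, and (\ref{COST}) becomes
$O_\eps(n^{12+2/\eps}/\delta)$. The procedure of \cite{BKLRT} measures
a probability to within about $n^{-1/\eps}$, which leads to the same
term $2/\eps$ in the exponent.

\medskip

2. When $B$ is given, the number of returns can be made polynomial in
the worst case. Give up once it exceeds $1/\delta$ times the bound
(\ref{COST}). By Markov's inequality, this adds at most $\delta$ to
the probability of failure.

\medskip

3. Proposition \ref{MAIN} makes little use of symmetry. On any
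connected regular graph we have
$g(t)=\sum_i\tau_if_i(r)^2e^{-t\tau_i}$, where the $f_i$ are
orthonormal eigenvectors of $L$. So the proof goes through as soon as
$B\ge n$ and some unit eigenvector $f$ for $\tau$ has $f(r)^2\ge1/B$.
Example 2 of \cite{BKLRT} shows that a condition of this kind is
needed.

\medskip

\noindent{\bf Problem:} For node-transitive graphs, is there a
procedure whose number of returns is polynomial in $n$ and $1/\eps$
together?

\end{document}
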